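\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathbb{A}_{\mathbb{K},f}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\cf}{{\it cf.\/}\ }

\title[Divisibility and KMS functionals]
{Divisibility and KMS functionals over function fields}
\author{Claude}
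\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In the system of Bost and Connes \cite{BC}, and in those modeled on it
(\cite{CM}, \cite{CMR}, \cite{Jac}, \cite{LLN}, \cite{NR}), the points
of a classical moduli space appear as equilibrium states at low
temperature. Consani and Marcolli \cite{CoMa} found the same phenomenon
for observables with values in a field of positive characteristic. Their
main result (\cite{CoMa}, Theorem 4.10) attaches to each point of the
moduli space $\cM^1$ of rank one Drinfeld modules a KMS functional
$$ \varphi_{x,L}(f)=Z(x)^{-1}\sum_{J\subset\bA}
f(J^{-1}L,J^{-1}L)\,J^{-x},\qquad |x|>q. $$
Here $L$ is the invertible $\K$-rational lattice given by the point, and
$Z$ is the Goss zeta function.

\smallskip

This paper gives a short and elementary proof of that theorem, in the
larger range $|x|>1$. Most of the work in \cite{CoMa} goes into finding
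the commensurability class of $L$. The set of all $\K$-rational lattices
is first parameterized by an adelic double quotient (Proposition 3.4
there). The set of all commensurability classes is then identified with
a second adelic quotient (Theorem 3.9), and the class of $L$ is computed
as a fiber of the map between the two (Theorem 4.8). The later
treatments with complex coefficients, by Laca, Larsen and Neshveyev
\cite{LLN} for number fields and by Neshveyev and Rustad \cite{NR} for
function fields, also start from an adelic model. We know of no other
proof with coefficients in positive characteristic.

We replace these three steps by one observation: {\em a divisible module
has no nonzero map to a finite module}. Applied to the vector space
spanned by $L$, it gives the commensurability class directly. The KMS
condition then follows by summing one family in two orders. The proof
uses no adeles, no parameter space of lattices, and no convergence
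theorem for zeta functions.

\smallskip

Several ingredients are borrowed. The definition of commensurability is
that of Connes and Marcolli \cite{CM}, who use the divisibility of
$\Q^n/\Z^n$ to see that it is transitive. The description of the class
of an invertible lattice is known from \cite{CM}, \cite{CMR} and
\cite{CoMa}, and our contribution to it is the direct proof. The
exchange of summations is the usual argument for Gibbs states and is
also the last step in \cite{CoMa}. We justify it for all bounded
operators, in the manner of Serre's trace for completely continuous
operators \cite{Serre}.

\medskip

The paper is organized as follows. In Section 2 we prove the
divisibility lemma (Lemma \ref{div}) and find the class of an invertible
lattice (Proposition \ref{class}). In \S\ref{DriSect} we prove, again
without adeles, the geometric theorem of \cite{CoMa}, which identifies
commensurability classes of $\K$-rational lattices with those of pointed
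Drinfeld modules in every rank. In \S\ref{adelic} we check that our
commensurability relation is the one used in \cite{CoMa}.

\smallskip

In Section 3 we recall the quantum statistical mechanical system and
prove the main result, Theorem \ref{main}. Its proof depends only on
Lemma \ref{div} and Proposition \ref{class}. In \S\ref{SymmSect} we
prove the accompanying statement that the symmetries of the system
induce the class field theory action on these functionals. Adeles do
occur there, since the symmetries are indexed by ideles. Section 4
mentions two further questions.

\medskip
\subsection{Notation}\hfill\medskip

We keep to the notation of \cite{CoMa}, whose statements we cite by
their numbers in the arXiv version.

\begin{itemize}
\item $\K$ is a global function field with field of constants $\F_q$, of
characteristic $p$. We fix a place $\infty$, and $\bA$ is the ring of
elements of $\K$ with no other pole.

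\item $\bC_\infty$ is the completed algebraic closure of $\K_\infty$,
with absolute value $|\cdot|$.

\item $I$ and $J$ run over the nonzero ideals of $\bA$, and
$\deg J=\dim_{\F_q}\bA/J$. There are finitely many ideals of each
degree.

\item $S_\infty=\bC_\infty^*\times\Z_p$. For $s=(x,y)\in S_\infty$ and a
fractional ideal $N$, we put $N^s=x^{\deg N}\langle N\rangle^y$, where
$N\mapsto\langle N\rangle$ is Goss's homomorphism to the $1$-units of
$\bC_\infty$ (\cite{Goss}, \S 8.2). Thus $N^s$ is a character in each
variable, it is continuous in $s$, and $|N^s|=|x|^{\deg N}$. We write
$x$ for $(x,0)$, so that $N^{-x}=x^{-\deg N}$.

\item $\Af$ is the ring of finite adeles and
$R=\prod_{v\neq\infty}\bA_v$. They occur only in \S\ref{adelic} and
\S\ref{SymmSect}.
\end{itemize}

\section{Commensurability and divisibility}

A {\em lattice} is a finitely generated discrete $\bA$-submodule
$\Lambda\subset\bC_\infty$, and its rank is $\dim_\K\K\Lambda$. An {\em
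overlattice} of $\Lambda$ is a finitely generated $\bA$-module $M$ with
$\Lambda\subset M\subset\K\Lambda$. Clearing denominators gives
$aM\subset\Lambda$ for some nonzero $a\in\bA$, so $M$ is again a
lattice.

\begin{lem}\label{div}
Let $M$ be an overlattice of $\Lambda$ and let $D$ be a divisible
$\bA$-module. Two homomorphisms $D\to\K\Lambda/\Lambda$ that agree
modulo $M$ are equal.
\end{lem}

\begin{proof}
Their difference $\delta$ has values in $M/\Lambda$, which is killed by
some $a\neq0$. Hence $\delta(D)=\delta(aD)=a\,\delta(D)=0$.
\end{proof}

\medskip
\subsection{$\K$-rational lattices}\hfill\medskip

\begin{defn}\label{Klat}
A $\K$-rational lattice of rank $n$ is a pair $L=(\Lambda,\phi)$, with
$\Lambda$ a lattice of rank $n$ and
$\phi:(\K/\bA)^n\to\K\Lambda/\Lambda$ an $\bA$-linear map. It is
invertible if $\phi$ is bijective. We write
$(\Lambda,\phi)\approx(\Lambda',\phi')$ if
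$$ \K\Lambda=\K\Lambda'\quad\text{and}\quad
\phi\equiv\phi' \bmod \Lambda+\Lambda'. $$
Scaling by $\lambda\in\bC_\infty^*$ sends $L$ to
$\lambda L=(\lambda\Lambda,\lambda\phi)$. We call $L$ and $L'$
commensurable if $\lambda L\approx L'$ for some $\lambda$.
\end{defn}

For an overlattice $M$ of $\Lambda$, put $L_M=(M,\phi\bmod M)$. By Lemma
\ref{div}, we have $L\approx L'$ if and only if $L_M=L'_M$ for some
common overlattice $M$. So $\approx$ and commensurability are
equivalence relations. Let $\cK_{\K,n}^{\bC_\infty}$ be the set of
$\K$-rational lattices of rank $n$ up to scaling, and
$\cL_{\K,n}^{\bC_\infty}$ its quotient by commensurability. The
commensurability class of $L$ is denoted by
$c(L)\subset\cK_{\K,n}^{\bC_\infty}$.

\begin{prop}\label{class}
Let $L=(\Lambda,\phi)$ be invertible. The $\K$-rational lattices
$L'\approx L$ are the $L_M$, with $M$ an overlattice of $\Lambda$, and
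no two of them differ by a scaling. In rank one, therefore,
$$ J\mapsto J^{-1}L:=L_{J^{-1}\Lambda} $$
is a bijection from the set of nonzero ideals of $\bA$ onto $c(L)$.
\end{prop}

\begin{proof}
Put $V=\K\Lambda$. Clearly $L_M\approx L$. Conversely, let
$(M,\psi)\approx L$. The two maps
$$ V\to V/M,\qquad v\mapsto v+M\quad\text{and}\quad
v\mapsto\psi\phi^{-1}(v+\Lambda), $$
agree modulo $\Lambda+M$, so they are equal by Lemma \ref{div}. The
second one kills $\Lambda$. Hence $\Lambda\subset M$, and the equality
says that $\psi=\phi\bmod M$.

If $\lambda L_M=L_{M'}$, then $(\lambda-1)V\subset M'$, because $\phi$
is onto. A lattice contains no $\K$-line, so $\lambda=1$ and $M=M'$.
Finally, in rank one the overlattices of $\Lambda$ are the
$J^{-1}\Lambda$, since $\bA$ is a Dedekind domain.
\end{proof}

This is all the geometry needed for Theorem \ref{main}.

\medskip
\subsection{Pointed Drinfeld modules}\label{DriSect}\hfill\medskip

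We recall Drinfeld's uniformization theorem (\cite{Dri}, \S 3, and
\cite{Goss}, \S 4.3 and \S 4.6). There is a bijection
$\Lambda\mapsto\Phi^\Lambda$ from lattices of rank $n$ to Drinfeld
$\bA$-modules of rank $n$ over $\bC_\infty$. The exponential $e_\Lambda$
is an isomorphism of $\bA$-modules from $\bC_\infty/\Lambda$ to
$\Phi^\Lambda(\bC_\infty)$. The isogenies
$P:\Phi^\Lambda\to\Phi^{\Lambda'}$ correspond to the
$\lambda\in\bC_\infty^*$ with $\lambda\Lambda\subset\Lambda'$, by the
rule
\begin{equation}\label{isog}
P(e_\Lambda(z))=e_{\Lambda'}(\lambda z).
\end{equation}

The total Tate module of $\Phi$ is
$T\Phi=\prod_{v\ne\infty}\Hom_\bA(\K_v/\bA_v,\Phi[v^\infty])$. By the
primary decomposition of $\K/\bA$, this is
$\Hom_\bA(\K/\bA,\Phi(\bC_\infty))$. An {\em $n$-pointed Drinfeld
module} is a Drinfeld module $\Phi$ of rank $n$ with $n$ elements of
$T\Phi$, that is, with a homomorphism
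$\eta:(\K/\bA)^n\to\Phi(\bC_\infty)$. Commensurability is the
equivalence relation generated by $(\Phi,\eta)\sim(\Psi,P\circ\eta)$,
for isogenies $P:\Phi\to\Psi$. The set of classes is
$\cD_{\K,n}^{\bC_\infty}$.

\begin{thm}[\cite{CoMa}, Theorem 3.11]\label{DriThm}
The map $(\Lambda,\phi)\mapsto(\Phi^\Lambda,e_\Lambda\circ\phi)$ induces
a bijection $\cL_{\K,n}^{\bC_\infty}\simeq\cD_{\K,n}^{\bC_\infty}$.
\end{thm}

\begin{proof}
Every $\eta$ has torsion image, and the torsion submodule of
$\bC_\infty/\Lambda$ is $\K\Lambda/\Lambda$. So the map is a bijection
before any quotient is taken. By \eqref{isog}, an isogeny carries the
pointed module of $L$ to that of $L'$ exactly when $L'=(\lambda L)_M$
for some $\lambda$ and $M$. Such pairs are commensurable. They generate
commensurability, since $\lambda L\approx L'$ means that
$(\lambda L)_M=L'_M$ for some $M$.
\end{proof}

Under this map, $L$ is invertible exactly when $\eta$ is an isomorphism
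onto the torsion of $\Phi$, which is a full level structure. The
invertible lattices up to scaling are thus the $\bC_\infty$-points of
Drinfeld's moduli space $\cM^n$.

\medskip
\subsection{A remark on adelic coordinates}\label{adelic}\hfill\medskip

We compare Definition \ref{Klat} with \cite{CoMa}. Identify $\K\Lambda$
with $\K^n$ by a choice of basis. Since $\Lambda$ is projective and
$\End_\bA(\K/\bA)=R$, we have
$$ \Hom_\bA(\K/\bA,\K^n/\Lambda)=R\Lambda\subset\Af^n, $$
compatibly with inclusions of lattices. So $\phi$ is a matrix
$\zeta\in M_n(\Af)$ with rows in $R\Lambda$, and $L_M$ has the same
matrix as $L$. Two $\K$-rational lattices with the same span therefore
satisfy $L\approx L'$ exactly when $\zeta=\zeta'$.

In the coordinates $(g,\rho)$ of \cite{CoMa} one has
$R\Lambda=R^ng^{-1}$ and $\zeta=\rho g^{-1}$. Hence our relation is
equality of $\rho g^{-1}$, up to isomorphism of lattices. This is the
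relation described in Theorem 3.9 of \cite{CoMa} and used in its Section
4. (Definition 3.7 there has to be understood in this sense. Taken
literally, it would relate only isomorphic $\K$-rational lattices.)

\section{Equilibrium in positive characteristic}

In this section all lattices have rank one. Each of them can be scaled
to a fractional ideal.

\medskip
\subsection{Convolution algebra and time evolution}\hfill\medskip

We recall the system of \cite{CoMa}, \S 4. The groupoid $\cG$ of
commensurability consists of the pairs $L_1\approx L_2$, up to
simultaneous scaling. In its topology the fractional ideals $\Lambda_i$
vary discretely and the maps $\phi_i$ by pointwise convergence. Let
$\cA_c$ be the unital algebra of continuous, compactly supported
functions $\cG\to\bC_\infty$, with the product
$$ (f_1f_2)(L_1,L_2)=\sum_{L_3\approx L_1}f_1(L_1,L_3)\,f_2(L_3,L_2). $$
The fractional ideal $N=\Lambda_1\Lambda_2^{-1}$ is a locally constant,
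multiplicative function on $\cG$. So each $f\in\cA_c$ is supported on
finitely many values of $N$, and
$$ \sigma_s(f)=N^sf,\qquad s\in S_\infty, $$
is an action of $S_\infty$ by automorphisms of $\cA_c$.

\smallskip

Fix an invertible $L$. Let $\cV_L$ be the Banach space of functions
$c(L)\to\bC_\infty$ that tend to zero, with the sup norm. The algebra
$\cA_c$ acts on it by convolution, and the algebra of observables $\cA$
is the completion of $\cA_c$ in the operator norm. Thus $\cA$ is a
closed algebra of bounded operators on $\cV_L$.

By Proposition \ref{class}, the space $\cV_L$ has a basis of delta
functions $\epsilon_J$, indexed by the ideals. In this basis
$f\in\cA_c$ and $\sigma_s(f)$ have the matrices
\begin{equation}\label{matrix}
f_{IJ}=f(I^{-1}L,J^{-1}L),\qquad
\sigma_s(f)_{IJ}=I^{-s}f_{IJ}\,J^{s}.
\end{equation}
Any bounded operator $f$ on $\cV_L$ has norm $\|f\|=\sup|f_{IJ}|$, and
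each of its columns $f\epsilon_J$ tends to zero.

Formula \eqref{matrix} says that $\sigma_s(f)=U(s)^{-1}fU(s)$, where
$U(s)\epsilon_J=J^s\epsilon_J$. (This is the sign used in the proof of
Theorem 4.10 of \cite{CoMa}. The statement of Theorem 4.8 there has the
opposite conjugation.) For $s=(1,y)$ the operator $U(s)$ is an isometry,
and $y\mapsto\sigma_{(1,y)}(f)$ is norm continuous for $f\in\cA_c$.
Hence $\sigma$ gives a continuous action of $\Z_p$ on $\cA$, the time
evolution.

\medskip
\subsection{KMS functionals}\hfill\medskip

\begin{defn}\label{KMSdef}
Let $x\in\bC_\infty^*$. A KMS$_x$ functional is a continuous linear map
$\varphi:\cA\to\bC_\infty$ with $\varphi(1)=1$ and
\begin{equation}\label{KMS}
\varphi(f_1\,\sigma_x(f_2))=\varphi(f_2f_1)
\end{equation}
for all $f_1,f_2\in\cA_c$.
\end{defn}

In \cite{CoMa} the identity \eqref{KMS} is written for all
$f_1,f_2\in\cA$. This needs an interpretation, because $\sigma_x$ is
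unbounded when $|x|\neq1$. For any $f\in\cA$, however, \eqref{matrix}
still defines $\sigma_x(f)$ as a matrix. We prove \eqref{KMS} on all of
$\cA$ in this sense.

\begin{thm}[\cf \cite{CoMa}, Theorems 4.8 and 4.10]\label{main}
Let $L$ be an invertible $\K$-rational lattice of rank one, and let
$|x|>1$. For every $s=(x,y)$ the partition function
$$ Z(s)=\Tr\,U(s)^{-1}=\sum_J J^{-s} $$
converges, and $|Z(s)|=1$. The formula
\begin{equation}\label{state}
\varphi_{x,L}(f)=Z(x)^{-1}\sum_J f_{JJ}\,J^{-x}
\end{equation}
defines a KMS$_x$ functional of norm one. Moreover, \eqref{KMS} holds
for all $f_1,f_2\in\cA$, and the series that define its two sides
converge.
\end{thm}

\begin{proof}
A family in $\bC_\infty$ that tends to zero can be summed in any order
and with any grouping, and its sum is bounded by its largest term.

We have $|J^{-s}|=|x|^{-\deg J}\to0$. The term of $Z(s)$ with $J=\bA$ is
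$1$ and all the others have absolute value less than $1$. So $Z(s)$
converges and $|Z(s)|=1$. It follows that \eqref{state} converges and
that $|\varphi_{x,L}(f)|\leq\|f\|$. Clearly $\varphi_{x,L}(1)=1$.

Let $a$ and $b$ be any bounded operators on $\cV_L$. The entries of the
matrix product $a\,\sigma_x(b)$ converge, since $J^{-x}\to0$. Put
$$ t_{IJ}=a_{IJ}\,J^{-x}\,b_{JI}. $$
As $\deg J\to\infty$, this tends to zero uniformly in $I$. For fixed $J$
it tends to zero in $I$, because $a\epsilon_J\in\cV_L$. So the whole
family tends to zero, and by \eqref{matrix}
$$ \sum_I (a\,\sigma_x(b))_{II}\,I^{-x}=\sum_I\sum_J t_{IJ}
=\sum_J\sum_I t_{IJ}=\sum_J (ba)_{JJ}\,J^{-x}. $$
Dividing by $Z(x)$ gives \eqref{KMS}.
\end{proof}

The proof applies to every bounded operator on $\cV_L$. In particular,
it does not depend on the details of the topology of $\cG$.

\medskip
\subsection{Symmetries}\label{SymmSect}\hfill\medskip

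The endomorphisms $\theta_u$ and the elements $\mu_J$ below come from
\cite{CMR} and \cite{CoMa}. To avoid distinctions of cases, we use the
coordinate $\zeta$ of \S\ref{adelic} and extend functions by zero. This
amounts to viewing $\cA_c$ as a corner of a crossed product, as is done
in \cite{LLN} and \cite{NR}.

An element of $\cA_c$ is then a $\K^*$-invariant function
$f(\Lambda_1,\Lambda_2,\zeta)$ of two fractional ideals and an adele
$\zeta\in\Af$. It is continuous in $\zeta$, and it vanishes unless
$\zeta\in R\Lambda_1\cap R\Lambda_2$ and $\Lambda_1\Lambda_2^{-1}$ lies
in a finite set. All such functions occur, since the class group of
$\bA$ is finite. The product is matrix multiplication in
$(\Lambda_1,\Lambda_2)$ at fixed $\zeta$.

The invertible lattices are those with $R\Lambda=R\zeta$. For an idele
$g$, let $L_g$ be the one with $\zeta=g^{-1}$. This identifies
$\cM^1(\bC_\infty)$ with $\Af^*/\K^*$. By \cite{Dri}, \S 8, the action
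of this group on itself by translation is the class field theory action
on $\cM^1$.

For $u\in R\cap\Af^*$ we put
\begin{equation}\label{theta}
\theta_u(f)(\Lambda_1,\Lambda_2,\zeta)
=f(\Lambda_1,\Lambda_2,u^{-1}\zeta).
\end{equation}
An endomorphism is {\em inner} if it has the form
$f\mapsto\mu f\tilde\mu$, where $\tilde\mu\mu=1$ and
$\sigma_s(\mu)=\lambda^s\mu$ for some $\lambda\in\K_\infty^*$ of sign
one.

\begin{thm}[\cf \cite{CoMa}, Theorem 4.14]\label{symm}
The algebra $\cA$ does not depend on $L$. The semigroup $R\cap\Af^*$
acts on it by the isometric endomorphisms $\theta_u$, which commute with
$\sigma$ and are inner for $u\in\bA\smallsetminus\{0\}$. For every
$x\in\bC_\infty^*$, the rule
$$ u\cdot\varphi=\varphi(\theta_u(1))^{-1}\,\varphi\circ\theta_u $$
defines an action of $\Af^*/\K^*$ on the KMS$_x$ functionals. For
$|x|>1$, the map $L\mapsto\varphi_{x,L}$ is injective on
$\cM^1(\bC_\infty)$, and $u\cdot\varphi_{x,L_g}=\varphi_{x,L_{ug}}$.
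\end{thm}

\begin{proof}
By $\K^*$-invariance, the norm of $f\in\cA_c$ on $\cV_{L_g}$ is the
supremum of $|f(\Lambda_1,\Lambda_2,kg^{-1})|$ over all $\Lambda_i$ and
all $k\in\K^*$. Since $\K^*$ is dense in $\Af$ by the Chinese remainder
theorem, this is $\sup|f|$, whatever $g$ is. Formula \eqref{theta}
changes only $\zeta$, and it preserves the support condition. So it
defines an action by isometric endomorphisms that commute with $\sigma$.

Let $J=uR\cap\K$. Let $\mu_J$ and $\tilde\mu_J$ be the characteristic
functions of the subsets $N=J^{-1}$ and $N=J$ of $\cG$. Each of the
following matrix products has a single term, and we get
$$ \tilde\mu_J\mu_J=1,\qquad
(\mu_Jf\tilde\mu_J)(\Lambda_1,\Lambda_2,\zeta)
=f(J\Lambda_1,J\Lambda_2,\zeta),\qquad
\sigma_s(\mu_J)=J^{-s}\mu_J. $$
In particular $\mu_J\tilde\mu_J=\theta_u(1)$. If $u\in\bA$, then
$\K^*$-invariance gives $\mu_Jf\tilde\mu_J=\theta_u(f)$ for all $f$. So
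$\theta_u$ is inner, with $\lambda=\sign(u)/u$.

For any KMS$_x$ functional $\varphi$ we have
$$ \varphi(\mu_Jf\tilde\mu_J)
=\varphi(f\tilde\mu_J\,\sigma_x(\mu_J))=J^{-x}\varphi(f). $$
Thus $\varphi(\theta_u(1))=J^{-x}\neq0$, and
$u\cdot\varphi=J^x\,\varphi\circ\theta_u$ is again a KMS$_x$ functional,
equal to $\varphi$ if $u\in\bA$. Every idele is a quotient $u/a$ with
$u\in R\cap\Af^*$ and $a\in\bA\smallsetminus\{0\}$, so we obtain an
action of $\Af^*/\K^*$.

Now let $|x|>1$ and $\Lambda=g^{-1}R\cap\K$. For $f\in\cA_c$, formula
\eqref{state} reads
$$ \varphi_{x,L_g}(f)=Z(x)^{-1}\sum_M
f(M,M,g^{-1})\,(M\Lambda^{-1})^x. $$
The sum may be taken over all fractional ideals $M$, as the terms with
$M\not\supset\Lambda$ vanish. Replacing $g$ by $ug$ replaces $\Lambda$
by $J^{-1}\Lambda$. Hence
$\varphi_{x,L_{ug}}=J^x\,\varphi_{x,L_g}\circ\theta_u
=u\cdot\varphi_{x,L_g}$.

Finally, \eqref{state} gives
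$|\varphi_{x,L}(f)-f(L,L)|\leq\|f\|/|x|$. Given distinct points $L$ and
$L'$ of $\cM^1(\bC_\infty)$, let $f$ be the characteristic function of a
compact open subset of $\cG$ that contains $(L,L)$ and not $(L',L')$.
Then $|\varphi_{x,L}(f)|=1>|\varphi_{x,L'}(f)|$.
\end{proof}

\section{Questions and directions}

The range $|x|>1$ is close to optimal. We saw that a KMS$_x$ functional
takes the value $x^{-\deg J}$ on the element $\mu_J\tilde\mu_J$, which
has norm one. By continuity there is no such functional when $|x|<1$.
Our argument says nothing about existence on the circle $|x|=1$, where
the terms $J^{-x}$ no longer tend to zero.

\smallskip

Proposition \ref{class} holds in every rank. The proof of Theorem
\ref{main} then applies to the bounded operators on $\cV_L$, with the
weight $x^{-\dim_{\F_q}M/\Lambda}$ attached to the overlattice $M$. To
obtain the higher rank systems asked for in \cite{CoMa}, one would still
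have to choose a convolution algebra that accounts for $\K$-rational
lattices with automorphisms, as in \cite{CM}. We have not done this
here.

\end{document}
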